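# Quantum–classical correspondence in spin–boson equilibrium states, uniformly in temperature and coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean force partition function of a spin in a harmonic reservoir is known to become classical at large spin length $S_0$, if the temperature grows in proportion to $S_0$ and the relative coupling is fixed. We turn this limit into bounds at finite $S_0$ for the $\theta$-angled spin–boson model. Firstly, we show that in the known limit a classical spin of length $S_0+\hbar/2$ gives the partition function with an explicit error of order $S_0^{-2}$. Secondly, and mainly, we prove that the quantum and classical mean spin vectors differ by at most $C_\theta\hbar$ whenever $\theta\neq\pi/2$. The constant is independent of spin length, temperature, coupling strength and spectral density. Thirdly, the whole spin distribution converges with the same uniformity, at rate $S_0^{-1/2}$. All three orders are optimal. Finally, we show that transverse coupling is a true exception, at which the mean spin still converges uniformly but more slowly.

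---

That large spins have classical thermodynamics was proved by Millard and Leff [1] and by Lieb [2]. The coherent state inequalities of Berezin and Lieb [2,3] enclose the quantum free energy between two classical ones, and Hepp and Lieb applied them to spins coupled to field modes [4]. Later work treated the Gibbs state itself [5,6], with $\beta S_0$ fixed or growing more slowly than $\sqrt{S_0}$. Recently, El Mendili and Zhitomirsky [7] used high temperature series to show that, for closed spin systems, the classical length $\sqrt{S_0(S_0+\hbar)}$ leaves corrections of order $S_0^{-2}$.

A spin that is strongly coupled to its environment is instead described by the mean force (MF) state [8]. The quantum MF state has closed forms at weak and ultrastrong coupling [9], and exact series representations in between [10]. Cerisola et al. [11] derived the classical MF state of the $\theta$-angled spin–boson model. They showed that the quantum MF partition function converges to the classical one at every coupling strength, and checked the convergence of the mean spin at weak and ultrastrong coupling.

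That result has no error estimate, and it sends the temperature to infinity on the scale of the level spacing. How large can the quantum–classical difference be at a given spin length? Does it stay small when the system is cooled to its ground state, or when the coupling is increased without bound? Can a structured reservoir enhance it? Free energy bounds of the Berezin–Lieb type do not settle these questions. They deteriorate with the coupling, and they lose a square root when converted into mean values by convexity. Here we answer all three, by continuing the MF free energy to complex fields.

**Setting.** We use the Hamiltonian of Ref. [11],

$$H_{\rm tot}=-\omega_{\rm L}S_z+S_\theta\int_0^\infty\! d\omega\,C_\omega X_\omega+H_{\rm R},\qquad H_{\rm R}=\frac12\int_0^\infty\! d\omega\,(P_\omega^2+\omega^2X_\omega^2), \tag{1}$$

with $S_\theta=S_z\cos\theta-S_x\sin\theta$. By symmetry we may take $0\le\theta\le\pi/2$. The spectral density $J_\omega=C_\omega^2/2\omega$ may be continuous or discrete. We assume only that the reorganisation energy $Q=\int d\omega\,J_\omega/\omega$ is finite. A continuum is understood as a limit of finite sets of modes.

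From now on $\hbar=\omega_{\rm L}=k_{\rm B}=1$. The spin length is then $S=S_0/\hbar\in\{\frac12,1,\dots\}$, and the relative coupling strength is $\zeta=QS$. We use the rotated components $S_1=S_x\cos\theta+S_z\sin\theta$, $S_2=S_y$ and $S_3=S_\theta$. In these axes the applied field is

$$\mathbf h_0=(b,0,a),\qquad a=\cos\theta,\quad b=\sin\theta .$$

The quantum MF state and partition function are

$$\tau_{\rm MF}=\frac{{\rm tr}_{\rm R}\,e^{-\beta H_{\rm tot}}}{{\rm tr}\,e^{-\beta H_{\rm tot}}},\qquad Z^{\rm qu}=\frac{{\rm tr}\,e^{-\beta H_{\rm tot}}}{{\rm tr}_{\rm R}\,e^{-\beta H_{\rm R}}}.$$

A classical spin $\mathbf S=\ell\mathbf n$ of length $\ell$ has the MF distribution $e^{-\beta E_\ell}d\mathbf n/Z^{\rm cl}_\ell$ [11]. Here $d\mathbf n$ is the normalised area on the unit sphere and

$$E_\ell(\mathbf n)=-\ell\,(an_3+bn_1)-Q\ell^2n_3^2. \tag{2}$$

We write $\langle\cdot\rangle^{\rm qu}$ and $\langle\cdot\rangle^{\rm cl}_\ell$ for the two averages. The correspondence of Ref. [11] reads

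$$\frac{Z^{\rm qu}}{2S+1}\to Z^{\rm cl}_S\qquad (S\to\infty;\ \beta S\text{ and }\zeta\text{ fixed}). \tag{3}$$

Between the two models lies the well-known static approximation [12]. It keeps the spin quantum, and replaces the reservoir by a centred Gaussian field $\phi$ of variance $2Q/\beta$:

$$Z^{\rm st}=\mathbb E_\phi\,{\rm tr}\,e^{\beta[(a+\phi)S_3+bS_1]},\qquad \Delta=\frac1\beta\ln\frac{Z^{\rm qu}}{Z^{\rm st}}. \tag{4}$$

All three partition functions will be regarded as functions of $a$ and $b$. In each model $\langle S_2\rangle=0$, and $\langle S_1\rangle$, $\langle S_3\rangle$ are the derivatives of $\beta^{-1}\ln Z$ with respect to $b$ and $a$. The symbol $\lesssim$ hides a factor that depends only on $\theta$ and stays bounded for $\theta\le\theta_0<\pi/2$.

**Correspondence at fixed $\beta S$.** We begin with the regime of Eq. (3). For every angle, spin length and spectral density, and for $\beta Q\le1$, Appendix C proves

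$$-\frac{\beta^2[1+Q(2S+1)]^2+2\beta Q}{24}\;\le\;\ln\frac{Z^{\rm qu}}{(2S+1)\,Z^{\rm cl}_{S+1/2}}\;\le\;3\beta^2\sin^2\theta. \tag{5}$$

In the limit (3) both $\beta$ and $Q$ are proportional to $1/S$, so both bounds are $O(S^{-2})$. This order is attained at $Q=0$, where the middle term equals $\ln[(\beta/2)/\sinh(\beta/2)]$.

Equation (5) is our first result. It implies Eq. (3), and it carries the accuracy found for closed systems in Ref. [7] over to open spins, with explicit constants.

**Correspondence at all temperatures and couplings.** We now drop every scaling assumption and consider the worst case,

$$\mathcal D(\theta,S)=\sup_{T>0,\;J}\big|\langle\mathbf S\rangle^{\rm qu}-\langle\mathbf S\rangle^{\rm cl}_S\big| .$$

The supremum runs over all spectral densities, and hence over all coupling strengths. Our main result is that for each $\theta\neq\pi/2$ there is a finite $C_\theta$ with

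$$\boxed{\;\mathcal D(\theta,S)\le C_\theta\quad\text{for every }S.\;} \tag{6}$$

The normalised components $s_z$ and $s_x$ of Ref. [11] are therefore classical up to $C_\theta\hbar/S_0$, throughout the plane of temperature and coupling.

The proof rests on three estimates. Let $\Lambda=\min(\zeta,S)$.

(i) The static model is close to the classical one (Appendix B):

$$\big|\langle S_j\rangle^{\rm st}-\langle S_j\rangle^{\rm cl}_S\big|\le15+7/a. \tag{7}$$

It remains to bound $\langle\mathbf S\rangle^{\rm qu}-\langle\mathbf S\rangle^{\rm st}=\nabla\Delta$.

(ii) The function $\Delta$ is holomorphic in a neighbourhood of $\mathbf h_0$ whose size does not depend on $T$, $J$ or $S$. For complex $\mathbf u=(u_1,0,u_3)$ with $|u_1|+|u_3|\le a/4$,

$$|\Delta(\mathbf h_0+\mathbf u)-\Delta(\mathbf h_0)|\lesssim\Lambda. \tag{8}$$

Appendix D obtains this from a sum rule and a theorem of Lee–Yang type [13,14]. The use of such theorems to bound correlations is well established [15].

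(iii) For real $\mathbf u$ in the same set, and for $\Lambda$ above a threshold $\Lambda_0(\theta)$, Appendix E gives

$$0\le\Delta(\mathbf h_0+\mathbf u)\lesssim\Lambda^{-1/4}. \tag{9}$$

To combine (ii) and (iii), set $F(\xi)=\Delta(\mathbf h_0+\xi a\mathbf e_j/4)-\Delta(\mathbf h_0)$ for $j=1$ or $3$. By Eq. (8) and Cauchy's estimate, every Taylor coefficient of $F$ is $\lesssim\Lambda$. In particular $|F'(0)|\lesssim\Lambda$.

Now let $\Lambda\ge\Lambda_0$. The Taylor polynomial $P_d$ of degree $d$ differs from $F$ by $\lesssim\Lambda2^{-d}$ on $[-\frac12,\frac12]$. Bernstein's inequality, $|P_d'(0)|\le2d\max_{[-1/2,1/2]}|P_d|$, and Eq. (9) then give

$$|F'(0)|\lesssim d\,(\Lambda^{-1/4}+\Lambda2^{-d}).$$

Choosing $d=\lceil2\log_2\Lambda\rceil$ makes this $\lesssim\Lambda^{-1/4}\ln\Lambda$. For all $\Lambda$ we have thus shown

$$\big|\langle\mathbf S\rangle^{\rm qu}-\langle\mathbf S\rangle^{\rm st}\big|\lesssim\min(\Lambda,\Lambda^{-1/5})\le1. \tag{10}$$

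Together with Eq. (7), this proves Eq. (6).

Two consequences follow. The static model depends on the reservoir only through $Q$. By Eq. (10), the shape of $J_\omega$ therefore changes the mean spin by at most $O(\hbar)$, and by a vanishing amount as $\Lambda\to0$ or $\Lambda\to\infty$. Moreover, integrating Eq. (6) over the field strength at fixed angle gives

$$\left|\ln\frac{Z^{\rm qu}(\mathbf h_0)}{Z^{\rm qu}(0)}-\ln\frac{Z^{\rm cl}_S(\mathbf h_0)}{Z^{\rm cl}_S(0)}\right|\le C_\theta\,\beta. \tag{11}$$

The zero-field values are elementary: $Z^{\rm qu}(0)=\sum_me^{\beta Qm^2}$ and $Z^{\rm cl}_S(0)=\int_0^1dx\,e^{\beta QS^2x^2}$. At fixed $\beta S$ the error in Eq. (11) is $O(1/S)$, however the coupling scales with $S$.

The order of Eq. (6) cannot be improved. For any temperature-independent choice of classical length, the worst-case error is at least $\frac14-o(1)$ as $S\to\infty$ (Appendix G).

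**The full state.** The correspondence extends beyond mean values. Let $|\mathbf n\rangle$ be the spin coherent states, and let

$$\mu^{\rm qu}=(2S+1)\langle\mathbf n|\tau_{\rm MF}|\mathbf n\rangle\,d\mathbf n$$

be the Husimi distribution, which determines $\tau_{\rm MF}$. Let $\mu^{\rm cl}$ be the classical MF distribution for length $S$. For $\theta\ne\pi/2$, Appendix F shows that

$$|\mu^{\rm qu}(f)-\mu^{\rm cl}(f)|\lesssim S^{-1/2} \tag{12}$$

for all $T$ and $J$, and for all $f$ with $|f(\mathbf n)-f(\mathbf n')|\le|\mathbf n-\mathbf n'|$. This bound on the Wasserstein distance is our third result. Its exponent is optimal: for $Q=0$ and $T\to0$, $\mu^{\rm cl}$ becomes a point mass, while $\mu^{\rm qu}$ keeps a width of order $S^{-1/2}$.

**Transverse coupling.** Finally, the exclusion of $\theta=\pi/2$ is necessary. There are absolute constants $c_1,c_2>0$ such that, for large $S$,

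$$c_1S^{1/3}\le\mathcal D(\pi/2,S)\le c_2S^{1/2}. \tag{13}$$

The normalised mean spin thus still converges uniformly in $T$ and $J$, but not at the rate $1/S$. The lower bound comes from the critical point of the Lipkin–Meshkov–Glick model, where the exponent $1/3$ is known from finite-size scaling [16].

No correspondence holds uniformly in the angle as well. For every $S$,

$$\liminf_{\theta\to\pi/2}\mathcal D(\theta,S)\ge\tfrac{\sqrt3}{2}S. \tag{14}$$

The reason is that an arbitrarily small bias selects one of two classical minima, whereas the quantum ground state tunnels between them. Equations (13) and (14) are proved in Appendices F and G.

**Conclusion.** At any fixed non-transverse coupling angle, the equilibrium spin vector of the spin–boson model lies within a fixed number of units of $\hbar$ of its classical value. This holds at every temperature, coupling strength and spectral density. We have also obtained optimal rates for the partition function and for the full state, and shown how the correspondence weakens at transverse coupling.

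We have not evaluated $C_\theta$, and the proof gives a large value, so Eq. (6) is a statement about scaling rather than a practical error bar for small spins. The exact exponent in Eq. (13) remains open. So does the case of several non-commuting coupling operators, which Appendix D does not cover.

## Appendix A: Path representation and sum rule

In Appendices A–F we take $a>0$, $b\ge0$ and $Q>0$. The cases $a=0$ and $Q=0$, where claimed, follow by continuity.

Expand $e^{-\beta H_{\rm tot}}$ in powers of $bS_1$, in the eigenbasis of $S_3$, and take the Gaussian reservoir trace [17]. The result is a sum over $\beta$-periodic paths $m(\tau)\in\{-S,\dots,S\}$ with unit jumps at times $\tau_j$, which are integrated over. For any continuous, periodic, complex field $\mathbf h(\tau)$ define

$$Z[K,\mathbf h]=\sum_{\rm paths}\prod_j\langle m(\tau_j^+)|h_1(\tau_j)S_1+h_2(\tau_j)S_2|m(\tau_j^-)\rangle\;e^{\int h_3m+\frac12\iint K(\tau-\tau')m(\tau)m(\tau')}. \tag{A1}$$

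Then $Z^{\rm qu}=Z[K,\mathbf h_0]$, where the kernel and its Fourier coefficients are

$$K(\tau)=\int d\omega\,J_\omega\frac{\cosh\omega(\beta/2-|\tau|)}{\sinh(\beta\omega/2)}\ge0,\qquad K_\nu=\int d\omega\,\frac{2\omega J_\omega}{\omega^2+\nu^2}.$$

Here $\nu\in(2\pi/\beta)\mathbb Z$ and $0\le K_\nu\le K_0=2Q$.

The $k$-jump term of Eq. (A1) is bounded by ${\rm const}^k/k!$. Hence $Z$ is entire in $\mathbf h$ and continuous in $K\in L^1$. The same holds for the matrix elements of the unnormalised MF state, which are sums over open paths. It therefore suffices to prove our bounds for finitely many modes.

The quadratic term in the exponent equals $(2\beta)^{-1}\sum_\nu K_\nu|m_\nu|^2$, with $m_\nu=\int d\tau\,m\,e^{i\nu\tau}$. Keeping only $\nu=0$ gives $Z^{\rm st}$. Replacing every $K_\nu$ by $2Q$ gives $Q\int m^2$. All weights are non-negative at $\mathbf h_0$, so

$$Z^{\rm st}\le Z^{\rm qu}\le{\rm tr}\,e^{-\beta H_{\rm f}},\qquad H_{\rm f}=-aS_3-bS_1-QS_3^2. \tag{A2}$$

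By dominated convergence, a single mode with $\omega\to\infty$ at fixed $Q$ and $T$ reproduces the Gibbs state of $H_{\rm f}$.

We interpolate between the static and the quantum model with

$$K^t=tK+(1-t)\,2Q/\beta\ge0,\qquad G_t=\beta^{-1}\ln Z[K^t,\mathbf h],\qquad 0\le t\le 1,$$

so that $\Delta=G_1-G_0$. Note that $Z[K^t,\cdot]$ is the partition function for the reservoir $tJ$, averaged over a static Gaussian field.

At a constant field $\mathbf h=(h_1,0,h_3)$ with $Z\neq0$, and for $\nu\ne0$, define

$$\chi^{(j)}_\nu=2\,\partial_\epsilon^2\,G_t[\mathbf h+\epsilon\cos(\nu\tau)\mathbf e_j]\big|_{\epsilon=0}.$$

By time translation invariance, the first $\epsilon$-derivative vanishes and the phase of the cosine is immaterial. Thus $\beta\chi_\nu^{(3)}$ is the path average of $|m_\nu|^2$, and

$$\partial_tG_t=\frac1{2\beta}\sum_{\nu\ne0}K_\nu\chi^{(3)}_\nu. \tag{A3}$$

For smooth periodic $\lambda$ we have $\int\dot\lambda m=-\sum_j\lambda(\tau_j)[m(\tau_j^+)-m(\tau_j^-)]$. Adding $\dot\lambda$ to $h_3$ therefore multiplies upward and downward jumps by $e^{-\lambda}$ and $e^{\lambda}$ respectively. This means

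$$Z[K^t,(h_1,0,h_3+\dot\lambda)]=Z[K^t,(h_1\cosh\lambda,-ih_1\sinh\lambda,h_3)].$$

Taking $\lambda=\epsilon\cos\nu\tau$ and comparing terms of order $\epsilon^2$ gives the $f$-sum rule, valid also at complex fields:

$$\nu^2\chi_\nu^{(3)}=h_1\,\partial_{h_1}G_t-h_1^2\,\chi_\nu^{(2)}. \tag{A4}$$

## Appendix B: Classical spin and static reservoir

### 1. Classical energy

There is a unique $c\in(0,1]$ for which $h_*=2Q\ell+a/c$ and $s=b/h_*$ satisfy $s^2+c^2=1$, because $s^2+c^2$ increases with $c$. With $\mathbf n_*=(s,0,c)$ we have $h_*\mathbf n_*=(b,0,a+2Q\ell c)$. Hence

$$h_*\ge\max(|\mathbf h_0|,2Q\ell),\qquad c\ge a/|\mathbf h_0|.$$

Write $\boldsymbol\rho=(n_1,n_2)$. Completing squares gives

$$U:=E_\ell(\mathbf n)-E_\ell(\mathbf n_*)=\frac{\ell h_*}{2}|\boldsymbol\rho-\boldsymbol\rho_*|^2+\frac{\ell a}{2c}(n_3-c)^2. \tag{B1}$$

We claim that, for all parameters,

$$\langle e^{\beta U/2}\rangle^{\rm cl}_\ell\le22,\qquad \beta\langle U\rangle^{\rm cl}_\ell\le7. \tag{B2}$$

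Let $\mathcal A(u)$ be the area of $\{U\le u\}$, and $\mathcal A_+(u)$ the area of its part with $n_3\ge0$. The map $n_3\to|n_3|$ does not increase $U$, so $\mathcal A_+\le\mathcal A\le2\mathcal A_+$.

On the upper hemisphere the area element is $g^{-1/2}d^2\rho$, with $g=1-|\boldsymbol\rho|^2$ concave. There $E_\ell=-a\ell\sqrt g-b\ell\rho_1-Q\ell^2g$ is convex in $\boldsymbol\rho$. Let $\Omega$ be the convex set $\{\boldsymbol\rho:U\le2u\}$, and let $g_0$ be the maximum of $g$ on it.

The half-size copy of $\Omega$ about $\boldsymbol\rho_*$ lies in $\{U\le u\}$. So $\mathcal A_+(u)\ge\frac14|\Omega|g_0^{-1/2}$. On the copy of $\Omega$ scaled by $t$ about the maximiser of $g$, concavity gives $g\ge(1-t)g_0$. So

$$\mathcal A_+(2u)\le|\Omega|\,g_0^{-1/2}\int_0^1\frac{2t\,dt}{\sqrt{1-t}}=\tfrac83|\Omega|\,g_0^{-1/2}.$$

Hence $\mathcal A(2u)\le\frac{64}{3}\mathcal A(u)$. Integrating against $\beta e^{-\beta u}du$ gives the first bound in Eq. (B2). Jensen's inequality gives the second.

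An integration by parts in the azimuth about the 3-axis gives $\langle S_1\rangle^{\rm cl}_\ell=\beta b\ell^2\langle n_2^2\rangle^{\rm cl}_\ell$. Since $U\ge Q\ell^2n_2^2$,

$$\langle S_1\rangle^{\rm cl}_\ell\le7b/Q. \tag{B3}$$

Now let $|\mathbf h_0|=1$. From $\ell\,\partial_\ell E_\ell=2E_\ell+\ell\,\mathbf h_0\cdot\mathbf n$ we obtain

$$\partial_\ell\langle S_j\rangle^{\rm cl}_\ell=\langle n_j\rangle-2\beta\,{\rm Cov}(n_j,U)-\beta\ell\,{\rm Cov}(n_j,\mathbf h_0\cdot\mathbf n).$$

The second term has modulus at most $4\beta\langle U\rangle$. The third has modulus at most $\beta\ell\langle|\mathbf n-\mathbf n_*|^2\rangle\le2\beta\langle U\rangle/a$, by Eq. (B1). Therefore

$$\big|\partial_\ell\langle S_j\rangle^{\rm cl}_\ell\big|\le29+14/a. \tag{B4}$$

### 2. Proof of Eq. (7)

Put $y=|a+\phi|$ and $r=\sqrt{y^2+b^2}$. Then $Z^{\rm cl}_\ell=\mathbb E_\phi z_\ell(r)$ and $Z^{\rm st}=\mathbb E_\phi z_{\rm st}(r)$, where

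$$z_\ell=\frac{\sinh\ell\beta r}{\ell\beta r},\qquad z_{\rm st}=(2S+1)\,\frac{z_{S+1/2}}{z_{1/2}}. \tag{B5}$$

In each model $y$ has a density proportional to $e^{-\beta y^2/4Q}\cosh(\beta ay/2Q)\,z(r)$. With $M=\beta^{-1}\partial_r\ln z$, differentiation in $a$ and $b$ gives

$$\langle S_3\rangle=\frac{\langle y\tanh(\beta ay/2Q)\rangle-a}{2Q},\qquad\langle S_1\rangle=b\,\Big\langle \frac{M(r)}{r}\Big\rangle. \tag{B6}$$

We have $M_\ell=(x\coth x-1)/\beta r$ with $x=\ell\beta r$. As a function of $\ell$ this is convex, vanishes at zero, and has slope at most one. Since $M_{\rm st}=M_{S+1/2}-M_{1/2}$, it follows that

$$M_S\le M_{\rm st}\le M_{S+1/2}\le M_S+\tfrac12.$$

Also $M_\ell/r=\beta\ell^2\sum_{k\ge1}2/(x^2+\pi^2k^2)$. So $M_\ell/r$ decreases with $r$, and $M_{S+1/2}\le4M_S$.

The ratios $z_{\rm st}/z_S$ and $z_{S+1/2}/z_{\rm st}$ therefore increase with $y$. The static average of any monotone function of $y$ thus lies between its classical averages for the lengths $S$ and $S+\frac12$. Applying this to Eq. (B6), and using $b/r\le1$, gives

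$$\langle S_3\rangle^{\rm cl}_S\le\langle S_3\rangle^{\rm st}\le\langle S_3\rangle^{\rm cl}_{S+1/2},\qquad \langle S_1\rangle^{\rm cl}_{S+1/2}-\tfrac12\le\langle S_1\rangle^{\rm st}\le\langle S_1\rangle^{\rm cl}_S+\tfrac12 .$$

With Eq. (B4), this proves Eq. (7).

The same ordering, with $M_{\rm st}\le4M_S$, Eq. (B3) and $z_{\rm st}(0)=(2S+1)z_S(0)$, also gives

$$\langle S_1\rangle^{\rm st}\le28\,b/Q,\qquad Z^{\rm st}\ge(2S+1)Z^{\rm cl}_S. \tag{B7}$$

These two bounds hold for any field strength.

## Appendix C: High temperatures

At real fields $\chi_\nu^{(2)}\ge0$. Indeed, for each value of the static field, the term of order $\epsilon^2$ in $Z$ is a positive multiple of

$$\sum_{i,j}|\langle i|S_2|j\rangle|^2\,\frac{(E_i-E_j)(e^{-\beta E_j}-e^{-\beta E_i})}{(E_i-E_j)^2+\nu^2}\ge0,$$

where $|i\rangle$ and $E_i$ are the eigenstates and energies of the total Hamiltonian.

Equations (A3) and (A4), with $\sum_{\nu\neq0}\nu^{-2}=\beta^2/12$, then give $\partial_tG_t\le(\beta Q/12)\,b\,\partial_bG_t$. Hence $G_t$, evaluated at the transverse field $be^{(1-t)\beta Q/12}$, does not increase with $t$. In particular $G_1(b)\le G_0(be^{\beta Q/12})$. Integrating the first bound in Eq. (B7) over the transverse field yields

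$$0\le\Delta\le\frac{14b^2}{Q}\big(e^{\beta Q/6}-1\big)\le3\beta b^2\qquad(\beta Q\le1). \tag{C1}$$

Next, Eq. (B5) shows that $Z^{\rm st}/[(2S+1)Z^{\rm cl}_{S+1/2}]$ is the average of $1/z_{1/2}$ in the classical model of length $S+\frac12$. We have $e^{-\beta^2r^2/24}\le1/z_{1/2}\le1$.

Given $\mathbf n$, the field $\phi$ in that model is Gaussian with mean $Q(2S+1)n_3$ and variance $2Q/\beta$. So $\langle r^2\rangle\le[1+Q(2S+1)]^2+2Q/\beta$. Jensen's inequality and Eq. (C1) now give Eq. (5).

## Appendix D: Complex fields

### 1. Absence of zeros

Let $\|\mathbf f\|=\sum_j\sup_\tau|f_j(\tau)|$. We show that for every integrable kernel $K\ge0$,

$$Z[K,\mathbf h_0+\mathbf f]\ne0\qquad\text{if }\|\mathbf f\|<a. \tag{D1}$$

Zero-free regions of this shape are known for Heisenberg ferromagnets [14]. We need the version with time-dependent fields and a retarded interaction.

Call a polynomial *stable* if it has no zero when all its variables lie in the open unit disc. We use three classical facts.

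- **Grace–Walsh–Szegő** [18]. If a stable polynomial has degree at most $N$ in $z$, it stays stable when each $z^k$ is replaced by the average of all products of $k$ distinct variables among $z_1,\dots,z_N$.
- **Lee–Yang** [13]. For couplings $I_{\alpha\alpha'}\ge0$, the polynomial $\sum_{\sigma\in\{\pm1\}^n}e^{\sum I_{\alpha\alpha'}\sigma_\alpha\sigma_{\alpha'}}\prod_{\alpha:\sigma_\alpha=-1}z_\alpha$ is stable.
- **Asano** [14,19]. The coefficientwise product of two stable polynomials, each of degree at most one in every variable, is stable.

Choose $\delta>0$ with $\|\mathbf f\|<a-\delta$, and set $\mathbf g=\mathbf h_0+\mathbf f-\delta\mathbf e_3$. Then ${\rm Re}\,g_3>|{\rm Im}\,g_1|+|{\rm Im}\,g_2|$ at all times. With Pauli matrices $\hat\sigma_j$, a non-zero spinor obeying $\dot\psi=\frac12\mathbf g\cdot\hat{\boldsymbol\sigma}\,\psi$ satisfies

$$\frac{d}{d\tau}\,\psi^\dagger\hat\sigma_3\psi=\psi^\dagger({\rm Re}\,g_3-\hat\sigma_2\,{\rm Im}\,g_1+\hat\sigma_1\,{\rm Im}\,g_2)\psi>0 .$$

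Divide $[0,\beta]$ into $L$ equal intervals with spinor propagators $A_l$. Form the time-ordered product $A=\prod_l{\rm diag}(1,z_l)A_l$ with $|z_l|\le1$. The diagonal factors do not decrease $\psi^\dagger\hat\sigma_3\psi$, so $A$ strictly increases it. Hence $A$ has no eigenvalue of modulus one.

We can deform $z_l\to1$ and $\mathbf g\to\mathbf e_3$ along straight lines without violating these conditions. The eigenvalues of $A$ must therefore satisfy $|\lambda_1|>1>|\lambda_2|$.

The spin-$S$ representation is the $N$-th symmetric power of the spinor representation, with $N=2S$. The trace of $A$ in it is

$$P(z)=\frac{\lambda_1^{N+1}-\lambda_2^{N+1}}{\lambda_1-\lambda_2}\neq0 .$$

This trace is also the path sum (A1) for $K=0$ and field $\mathbf g$, with the extra factor $\prod_lz_l^{S-m_l}$, where $m_l=m(l\beta/L)$.

Apply the first fact to each $z_l$. The monomials of the resulting stable polynomial are labelled by Ising configurations $\sigma_{l,i}$, with $m_l=\frac12\sum_{i=1}^N\sigma_{l,i}$. Let $K_{ll'}\ge0$ be the integral of $K(\tau-\tau')$ over the intervals $l$ and $l'$. By the other two facts, multiplying the coefficients by $\exp(\frac12\sum K_{ll'}m_lm_{l'})$ preserves stability.

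Now set all variables equal to $e^{-\delta\beta/L}$ and let $L\to\infty$. By dominated convergence these non-zero numbers tend to $e^{-\delta\beta S}Z[K,\mathbf h_0+\mathbf f]$. If $\mathbf f$ is replaced by $\xi\mathbf f$, the convergence is locally uniform in the disc $|\xi|\,\|\mathbf f\|<a-\delta$. The limit is positive at $\xi=0$, so Hurwitz's theorem gives Eq. (D1).

### 2. Proof of Eq. (8)

By Eq. (D1), the function $W_t[\mathbf f]=G_t[\mathbf h_0+\mathbf f]-G_t[\mathbf h_0]$ is holomorphic for $\|\mathbf f\|<a$.

Take absolute values in Eq. (A1). Each jump amplitude is bounded by its value in the constant transverse field $b+\sup|f_1|+\sup|f_2|$, and $|\int f_3m|\le\beta S\sup|f_3|$. Since $\partial_bG_t\le S$ at real fields, we find

$${\rm Re}\,W_t\le S\|\mathbf f\|\le Sa.$$

The Borel–Carathéodory inequality, applied along complex lines through $\mathbf f=0$, gives

$$|W_t[\mathbf f]|\le2Sa\qquad\text{for }\|\mathbf f\|\le a/2. \tag{D2}$$

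Let $\mathbf h=\mathbf h_0+\mathbf u$ be constant, with $u_2=0$ and $\|\mathbf u\|\le a/4$. Cauchy's estimate on circles of radius $a/4$ gives $|\partial_{h_1}G_t|\le8S$ and $|\chi_\nu^{(j)}|\le128S/a$. Since $|h_1|\le5/4$, the sum rule (A4) improves this to

$$|\chi_\nu^{(3)}|\le\frac Sa\min\Big(128,\frac{210}{\nu^2}\Big).$$

For any decreasing $\Phi\ge0$ we have $\beta^{-1}\sum_{\nu\ne0}\Phi(|\nu|)\le\pi^{-1}\int_0^\infty\Phi$. Equation (A3) therefore yields, at every temperature,

$$|\Delta(\mathbf h_0+\mathbf u)|\le\frac{2}{\pi}\sqrt{128\cdot210}\;\frac{QS}{a}\le\frac{105\,\zeta}{a}.$$

On the other hand, Eq. (D2) gives $|\Delta(\mathbf h_0+\mathbf u)-\Delta(\mathbf h_0)|=|W_1-W_0|\le4Sa$. These two bounds imply Eq. (8).

## Appendix E: Strong coupling

We prove Eq. (9). Here $(b,0,a)$ denotes the shifted real field, so $a\ge\frac34\cos\theta$ and $a^2+b^2\le\frac{25}{16}$. As $\Delta$ is even in $b$, we take $b\ge0$. Both $\zeta$ and $S$ exceed a threshold that depends only on $\theta$.

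Take $\mathbf n_*$ and $h_*$ from Appendix B, with $\ell=S$. Then $s\le b/2\zeta$, and so $c^2\ge\frac12$. Define

$$\hat k=S-\mathbf n_*\cdot\mathbf S,\qquad S_\perp=cS_1-sS_3,\qquad \hat w=\hat k(N-\hat k),\qquad p=ac+bs,\qquad q=Qc^2.$$

The operator $\hat k$ has eigenvalues $k=0,\dots,N$, and we write $w_k=k(N-k)$. Using $S_3-Sc=-c\hat k-sS_\perp$ and $h_*=p+Nq$, we find

$$H_{\rm f}-E_*=D-Qsc\{\hat k,S_\perp\}-Qs^2S_\perp^2,\qquad D=p\hat k+q\hat w, \tag{E1}$$

where $E_*=-pS-qS^2$.

**Lower bound on $Z^{\rm st}$.** Peierls' inequality in the eigenbasis of $\hat k$ bounds the trace in Eq. (4) from below by $\sum_me^{\beta m(p+c\phi)}$. Averaging over $\phi$ gives

$$Z^{\rm st}\ge\sum_me^{\beta(pm+qm^2)}=e^{-\beta E_*}\,{\rm tr}\,e^{-\beta D}. \tag{E2}$$

**Lower bound on $H_{\rm f}$.** Let $4/(p\zeta)\le\epsilon\le1/12$. The second term in Eq. (E1) connects only $k$ and $k+1$. Since $Qs\le b/N$, its matrix elements have moduli

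$$v_k\le\frac b{2N}(2k+1)\sqrt{(k+1)(N-k)} .$$

With $\eta=9b^2/4N$, this gives $v_k^2\le\eta\,w_k(k+1)$ for $1\le k\le N-1$, and $v_0^2\le\eta\,w_1$. For a vector with components $\psi_k$ it follows that

$$2v_k|\psi_k\psi_{k+1}|\le\epsilon Qw_k|\psi_k|^2+\frac{\eta(k+1)}{\epsilon Q}|\psi_{k+1}|^2\qquad(1\le k\le N-1),$$

$$2v_0|\psi_0\psi_1|\le\epsilon Qw_1|\psi_1|^2+\frac{\eta}{\epsilon Q}|\psi_0|^2 .$$

Summing over $k$,

$$Qsc\{\hat k,S_\perp\}\le2\epsilon Q\hat w+\frac{9b^2}{8\epsilon\zeta}(\hat k+1).$$

For the last term in Eq. (E1) we use $S_\perp^2\le S(S+1)-(S-\hat k)^2=S+\hat w$, together with $s^2\le\epsilon$ and $QSs^2\le b^2/4\zeta$. Altogether,

$$H_{\rm f}-E_*\ge D-V,\qquad V=3\epsilon Q\hat w+\frac2{\epsilon\zeta}(\hat k+1). \tag{E3}$$

Up to a constant, $D-V$ has eigenvalues $D_k'=p'k+q'w_k$, with $p'\ge p/2$ and $q'\ge Q/4$. Let $\langle\cdot\rangle'$ denote the average with weights $e^{-\beta D'_k}$. Equations (A2), (E2), (E3) and Jensen's inequality give

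$$\Delta\le3\epsilon Q\langle w_k\rangle'+\frac2{\epsilon\zeta}\big(\langle k\rangle'+1\big). \tag{E4}$$

**First choice of $\epsilon$.** We have $D'_k\ge D'_{N-k}$ for $k\ge N/2$, and $D'_{\lfloor k/4\rfloor}\le D'_k/2$ for $k\le N/2$. Hence $\sum_ke^{-\beta D'_k/2}\le8\sum_ke^{-\beta D'_k}$. Jensen's inequality then gives $\langle D_k'\rangle'\le2T\ln8$. Thus $Q\langle w_k\rangle'\lesssim T$ and $\langle k\rangle'\lesssim T$. With $\epsilon=\zeta^{-1/2}$, Eq. (E4) becomes

$$\Delta\lesssim(1+T)\,\zeta^{-1/2}. \tag{E5}$$

**Second choice of $\epsilon$.** Suppose $T\le Q$ and $Q\ge\sqrt S$. Every non-zero $w_k$ is at least $N-1$, so $\langle w_k\rangle'\le\sum_kw_ke^{-w_k/4}\lesssim1/S$. Also $\langle k\rangle'\le N$. With $\epsilon=\sqrt S/(12Q)$, Eq. (E4) becomes

$$\Delta\lesssim S^{-1/2}. \tag{E6}$$

Four cases now cover all temperatures:

| Regime | Bound used | Result |
|---|---|---|
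| $T\le\zeta^{1/4}$ | (E5) | $\Delta\lesssim\zeta^{-1/4}$ |
| $T\ge\max(\zeta^{1/4},Q)$ | (C1) | $\Delta\lesssim\zeta^{-1/4}$ |
| $T\le Q\le\sqrt S$ | (E5), with $T\zeta^{-1/2}\le\sqrt{Q/S}$ | $\Delta\lesssim\zeta^{-1/2}+S^{-1/4}$ |
| $T\le Q$ and $Q\ge\sqrt S$ | (E6) | $\Delta\lesssim S^{-1/2}$ |

This proves Eq. (9).

## Appendix F: The Husimi distribution

For a bounded real function $f$, let $\hat f=(2S+1)\int d\mathbf n\,f(\mathbf n)|\mathbf n\rangle\langle\mathbf n|$. Then $\mu^{\rm qu}(f)={\rm tr}(\tau_{\rm MF}\hat f)$. The Berezin–Lieb inequality states that ${\rm tr}\,e^{\hat f}\le(2S+1)\int d\mathbf n\,e^f$ [2,3].

The operators $\mathbf S$ and $S_3^2$ correspond in this way to the functions [2]

$$(S+1)\,\mathbf n\qquad\text{and}\qquad(S+1)(S+\tfrac32)n_3^2-\tfrac12(S+1)\le(S+1)^2n_3^2 .$$

The operator $H_{\rm tot}-H_{\rm f}$ is the reservoir Hamiltonian with its oscillators displaced in proportion to $S_3$. Its Boltzmann operator therefore has the partial trace $({\rm tr}_{\rm R}\,e^{-\beta H_{\rm R}})\mathbb 1$. The Peierls–Bogoliubov, Golden–Thompson and Berezin–Lieb inequalities give, in turn,

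$$Z^{\rm qu}e^{\mu^{\rm qu}(f)}\le\frac{{\rm tr}\,e^{-\beta H_{\rm tot}+\hat f}}{{\rm tr}_{\rm R}\,e^{-\beta H_{\rm R}}}\le{\rm tr}\,e^{-\beta H_{\rm f}+\hat f}\le(2S+1)\int d\mathbf n\,e^{-\beta E_{S+1}+f}.$$

By Eqs. (A2) and (B7), $Z^{\rm qu}\ge(2S+1)Z^{\rm cl}_S$. Also $E_S-E_{S+1}\le1+4QS\le3h_*$, with $h_*$ taken at $\ell=S$. Hence

$$\mu^{\rm qu}(f)\le3\beta h_*+\ln\mu^{\rm cl}(e^f). \tag{F1}$$

We now follow the argument of Bobkov and Götze [20]. Suppose that $|Y(\mathbf n)|\le\kappa|\boldsymbol\rho-\boldsymbol\rho_*|$. Equations (B1) and (B2) give $\mu^{\rm cl}(e^{Y^2/v})\le22$, with $v=4\kappa^2/(\beta Sh_*)$. By the standard characterisation of sub-Gaussian variables [21], there is an absolute constant $C$ such that

$$\ln\mu^{\rm cl}\big(e^{\lambda[Y-\mu^{\rm cl}(Y)]}\big)\le C\lambda^2v\qquad\text{for all real }\lambda.$$

Insert $f=\lambda Y$ in Eq. (F1) and optimise over $\lambda$. The factors $\beta h_*$ cancel, leaving

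$$|\mu^{\rm qu}(Y)-\mu^{\rm cl}(Y)|\le4\kappa\sqrt{3C/S}. \tag{F2}$$

Take first $Y=n_1-s$, for which $\kappa=1$ at every angle. We have $\mu^{\rm qu}(\mathbf n)=\langle\mathbf S\rangle^{\rm qu}/(S+1)$. So the quantum and classical values of $\langle S_1\rangle$ differ by at most an absolute constant times $\sqrt S$. By continuity this holds at $\theta=\pi/2$, where the other two components vanish by symmetry. This is the upper bound in Eq. (13).

Now let $f$ be 1-Lipschitz. Choose $\gamma\in[-1,1]$ and a constant $f_0$ so that $Y=f-\gamma n_3-f_0$ vanishes at both points $(s,0,\pm c)$. Then $Y$ is 2-Lipschitz. Since $\big||n_3|-c\big|\le2|\boldsymbol\rho-\boldsymbol\rho_*|/c$ and $c\ge a$, Eq. (F2) applies with $\kappa=6/a$. By Eq. (6), the remaining term $\gamma n_3$ contributes at most $(C_\theta+1)/(S+1)$. This proves Eq. (12).

## Appendix G: Lower bounds

### 1. No classical length removes the error

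At $Q=0$ the difference in $\langle S_z\rangle$ is $M_{S+1/2}-M_{1/2}-M_\ell$, evaluated at $r=1$. It tends to $S-\ell$ as $T\to0$. For $|\ell-S|\le1$ and $\beta=S^{-1/2}$, it equals $S+\frac12-\ell+o(1)$. One of these two values has modulus at least $\frac14-o(1)$.

### 2. The critical point

By Appendix A, the supremum defining $\mathcal D$ includes the ground state of $H_{\rm f}$ as a limit. Take $a=0$, $b=1$ and $\zeta=\frac12$, and put $\hat k=S-S_1$. Then

$$H_{\rm f}=Q(\hat k^2+S_2^2)+{\rm const},$$

and the classical ground state has $S_1=S$.

In the eigenbasis of $S_2$, the non-zero matrix elements of $S_1$ can be taken as $\frac12[(S+\frac12)^2-(m+\frac12)^2]^{1/2}$. These equal $S/2+O(1)$ for $|m|\le S^{1/3}+1$. Use the trial vector $\psi(m)=\varphi(m/S^{1/3})$, with $\varphi$ a fixed smooth bump supported in $[-1,1]$. Then $\hat k\psi$ is $-S/2$ times the second difference of $\psi$, up to $O(1)$ in each entry. Both $\|\hat k\psi\|$ and $\|S_2\psi\|$ are thus $O(S^{1/3})\|\psi\|$.

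The ground state therefore satisfies $\langle\hat k^2+S_2^2\rangle=O(S^{2/3})$. In particular $\langle S_1\rangle\ge S/2$ for large $S$. The uncertainty relation $\langle S_2^2\rangle\langle S_3^2\rangle\ge\langle S_1\rangle^2/4$ now forces $\langle S_3^2\rangle\ge{\rm const}\cdot S^{4/3}$. Since $S_3^2\le S+2S\hat k$, we obtain $\langle\hat k\rangle\ge c_1S^{1/3}$. This is the lower bound in Eq. (13).

### 3. Nearly transverse coupling

Fix $S$ and take $\zeta=1$. At $a=0$ the matrix $H_{\rm f}$ is tridiagonal with non-zero off-diagonal entries, so its ground state is non-degenerate. By symmetry that state has $\langle S_3\rangle=0$, and this value is continuous in $a$.

For $a>0$ the classical ground state has $S_3=Sc$. By Appendix B, $c\to\sqrt3/2$ as $a\to0$. This proves Eq. (14).
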